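\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[KGMP equations at the geometric threshold]
{Critical dimensions for the Klein-Gordon-Maxwell-Proca equations at the geometric threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For nonzero phases, we prove a priori bounds for the critical electrostatic Klein-Gordon-Maxwell-Proca system under the condition $m_0^2\le \frac{n-2}{4(n-1)}S_g$ up to dimension $17$, and in the case of equality up to dimension $29$. Both dimensions are optimal.
\end{abstract}

\maketitle

Throughout the paper, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge5$, with scalar curvature $S_g$ and Laplacian $\Delta_g=-\dv_g\nabla$. We set $2^\star=\frac{2n}{n-2}$, $p=2^\star-1$ and $c_n=\frac{n-2}{4(n-1)}$. Given $m_0,m_1,q>0$ and a phase $\omega\in(-m_0,m_0)$, we study the critical electrostatic Klein-Gordon-Maxwell-Proca system
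\begin{equation}\label{kg}
\begin{cases}
\Delta_g u+m_0^2u=u^{2^\star-1}+\omega^2(1-qv)^2u\\
\Delta_g v+(m_1^2+q^2u^2)v=qu^2.
\end{cases}
\end{equation}

In dimensions $3$ and $4$, Druet and Hebey \cite{DH} and Hebey and Truong \cite{HT} obtained a priori bounds for \eqref{kg} when $m_0^2<\omega^2+c_nS_g$; see also Druet, Hebey and V\'etois \cite{DHV}. The gain of $\omega^2$ is known as phase compensation. Thizy \cite{T} showed that this mechanism disappears when $n\ge5$. In these dimensions he proved that \eqref{kg} has a mountain-pass solution if $m_0^2<c_nS_g$ at some point, and that its positive solutions are bounded, uniformly in $\omega$, if $m_0^2<c_nS_g$ at every point. An electro-magneto-static version of the system is studied by Hebey and Thizy \cite{HTh}. To our knowledge, the strict inequality has not been relaxed for $n\geq5$ and $\omega\neq0$. At $\omega=0$ it cannot simply be dropped, because of the round sphere with $m_0^2=\frac{n(n-2)}4$.

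We determine the dimensions in which, for nonzero phases, it can be replaced by
\begin{equation}\label{weak}
m_0^2\le \frac{n-2}{4(n-1)}S_g\quad\text{in }M.
\end{equation}

\begin{thm}[A priori bounds]\label{ThmBounds}
Let $(M,g)$ be a closed Riemannian $n$-manifold, $n\ge5$, and let $m_0,m_1,q>0$. Assume \eqref{weak} and one of the following conditions:
\begin{enumerate}
\item[(i)] $n\le17$;
\item[(ii)] $n\le29$ and $m_0^2\equiv c_nS_g$;
\item[(iii)] $g$ is locally conformally flat and $m_0^2\equiv c_nS_g$;
\item[(iv)] the Weyl tensor is nonzero at each point where $m_0^2=c_nS_g$.
\end{enumerate}
Then, for any $\omega_0>0$ and $\theta\in(0,1)$, there is $C>0$ such that $\|u\|_{C^{2,\theta}}+\|v\|_{C^{2,\theta}}\le C$ for all positive solutions of \eqref{kg} with $\omega_0\le|\omega|<m_0$.
\end{thm}

There is no assumption on the energy, and the positive mass theorem is not used. By (iii), on the round sphere with $m_0^2=\frac{n(n-2)}4$, the phase $\omega=0$ is the only one at which the bounds fail. The dimensions in (i) and (ii) are optimal on every manifold on which \eqref{weak} can hold.

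\begin{thm}[Optimality of the dimensions]\label{ThmBlow}
Let $M$ be a closed $n$-manifold which carries a metric of positive scalar curvature, and let $m_0>0$. If $n\ge18$, there is a smooth metric $g$ on $M$ satisfying \eqref{weak} such that, for all $m_1,q>0$ and all $\omega\in(-m_0,m_0)$, the system \eqref{kg} has a sequence of smooth positive solutions $(u_\alpha,v_\alpha)$, bounded in $H^1$, with $\max_Mu_\alpha\to+\infty$. If $n\ge30$, one can require in addition that $m_0^2\equiv c_nS_g$.
\end{thm}

The existence statement in \cite{T} also extends to the threshold.

\begin{thm}[Existence]\label{ThmExist}
Let $n\ge5$, $m_0,m_1,q>0$ and $0<|\omega|<m_0$. Assume either \eqref{weak}, or that $n\le8$ and $m_0^2\le c_nS_g$ at some point. Then \eqref{kg} has a smooth positive mountain-pass solution.
\end{thm}

These results come from a remnant of phase compensation. Near a bubble of weight $\mu$, the function $1-qv$ is small only in a ball of radius about $\mu^{\frac{n-2}{2(n-3)}}$. Outside this ball it contributes a term of order $\mu^{\sigma_n}$, where
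\begin{equation}\label{sigma}
\sigma_n=\frac{(n-2)^2}{2(n-3)}>\frac{n-1}2 .
\end{equation}
This term opposes concentration. It dominates the mass, which is of order $\mu^{n-2}$, and it makes the Taylor coefficients of the metric of degree larger than $n/4$ irrelevant.

When $\omega=0$ and $m_0^2\equiv c_nS_g$, the first equation in \eqref{kg} is the Yamabe equation. Its critical dimension is $24$, by Khuri, Marques and Schoen \cite{KMS}, Brendle \cite{B}, and Brendle and Marques \cite{BM}. Theorems \ref{ThmBounds} and \ref{ThmBlow} say that a nonzero phase moves it to $29$. We borrow several ideas from these works. The quadratic form of Section \ref{SecSign} is the Pohozaev form of \cite{KMS}, and its splitting into three types of tensors is found in \cite{KMS} and in Gong, Kim and Wei \cite{GKW}. The perturbations of the metric in Section \ref{SecBlow}, and their superposition at infinitely many points, follow \cite{B,BM}. Gong, Li and Matos \cite{GLM} recently settled the closely related question of the sharp vanishing order of the Weyl tensor at Yamabe blow-up points. We claim no priority for the sign properties of the Pohozaev form, but we prove by hand all those we need. The blow-up framework is that of Druet \cite{D} and Hebey \cite{H}, in the form given in \cite{T}. References to \cite{T} follow the numbering of its arXiv version.

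\section{Estimates on the gauge}\label{SecGauge}

By \cite[Section 1]{T}, for each $u\in H^1$ the second equation in \eqref{kg} has a unique solution $v=\Phi(u)\in H^1\cap L^\infty$, test functions being taken in $H^1\cap L^\infty$. Moreover $0\le\Phi\le1/q$, and $\Phi:H^1\to H^1$ is continuous and bounded on bounded sets. We set
$$w=1-qv\in[0,1],\qquad k=c_nS_g-m_0^2,\qquad L_g=\Delta_g+c_nS_g.$$
Then \eqref{kg} reads
\begin{equation}\label{kgw}
L_gu-(k+\omega^2w^2)u=u^p,\qquad \Delta_gw+(m_1^2+q^2u^2)w=m_1^2 .
\end{equation}

\begin{lem}\label{LemGauge}
There are $c,C>0$, depending only on $(M,g)$, $m_0$, $m_1$ and $q$, such that for $u\in H^1$, $w=1-q\Phi(u)$, $x_0\in M$ and $0<s\le1$,
\begin{align}
\int_{B_{x_0}(s)}w^2u^2dv_g&\le Cs^{n-2},\label{G1}\\
\int_Mwu^2dv_g&\ge c\int_M\min\left(d_g(x_0,\cdot)^{-2},u^2\right)dv_g.\label{G2}
\end{align}
If $(u,v)$ is a positive solution of \eqref{kg}, then also
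\begin{equation}\label{G3}
w\ge ce^{-u}\quad\text{in }M.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemGauge}]
Let $\eta$ be a cutoff function equal to $1$ in $B_{x_0}(s)$ and supported in $B_{x_0}(2s)$, with $|\nabla\eta|\le C/s$. Testing the equation for $w$ against $\eta^2w$ gives
$$q^2\int\eta^2w^2u^2\le\int w^2|\nabla\eta|^2+m_1^2\int\eta^2w,$$
whence \eqref{G1}. Testing it against $1-w$ gives
$$q^2\int wu^2=\int\left(|\nabla w|^2+m_1^2(1-w)^2+q^2u^2w^2\right).$$
By Hardy's inequality, the right-hand side controls $\int(d_g(x_0,\cdot)^{-2}(1-w)^2+u^2w^2)$. Since $(1-w)^2+w^2\ge\frac12$, we get \eqref{G2}. Finally, a positive solution satisfies $\Delta_gu\ge-m_0^2u$, so that
$$(\Delta_g+m_1^2+q^2u^2)e^{-u}\le(m_0^2u+m_1^2+q^2u^2)e^{-u}\le C.$$
The maximum principle yields \eqref{G3}.
\end{proof}

\section{An expansion near a bubble}\label{SecExp}

The expansion proved here is used both to exclude and to construct blowing-up solutions. We write $\Delta=-\sum\partial_i^2$ in $\R^n$, $B_R=B_0(R)$ and $\la y\ra=1+|y|$. For $z=(\varepsilon,\xi)\in(0,\infty)\times\R^n$, let
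$$U_z(y)=(n(n-2))^{\frac{n-2}4}\left(\frac{\varepsilon}{\varepsilon^2+|y-\xi|^2}\right)^{\frac{n-2}2},\qquad Z_{z,0}=\partial_\varepsilon U_z,\qquad Z_{z,i}=\partial_{\xi_i}U_z.$$
Then $\Delta U_z=U_z^p$. The operator $\mathcal L_z=\Delta-pU_z^{p-1}$ is Fredholm from $\dot H^1(\R^n)$ to its dual, and its kernel is spanned by the $Z_{z,i}$'s, $0\le i\le n$ (Bianchi and Egnell \cite{BE}). We set $\bar z=(1,0)$, $U=U_{\bar z}$ and $Z_0=Z_{\bar z,0}$. We fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$, and set $\chi_R=\chi(\cdot/R)$.

For a function $\phi$ and a field $h$ of trace-free symmetric matrices, let
\begin{gather*}
\phi^\sharp=|\nabla\phi|+\la y\ra^{-1}|\phi|,\qquad [h]=|h|+\la y\ra|\partial h|+\la y\ra^2|\partial^2h|,\\
\|\phi\|_R=\|\phi^\sharp\|_{L^2(B_{2R})},\qquad N_R(h)=\big\|[h]\la y\ra^{1-n}\big\|_{L^2(B_{2R})}.
\end{gather*}
The metric $e^h$ has the Euclidean volume form. By the expansion of its scalar curvature (see \cite{B,BM}), the terms of order one and two in $h$ of the bilinear form $b^h$ associated with $L_{e^h}-\Delta$ are
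\begin{align*}
b_1^h(\phi,\varphi)&=\int\left(-h_{ij}\partial_i\phi\,\partial_j\varphi+c_n(\partial_i\partial_jh_{ij})\phi\varphi\right),\\
b_2^h(\phi,\varphi)&=\int\Big(\tfrac12(h^2)_{ij}\partial_i\phi\,\partial_j\varphi\\
&\qquad\quad+c_n\big(\tfrac12|\dv h|^2-\tfrac14|\partial h|^2-\partial_i(h_{il}\partial_jh_{jl})\big)\phi\varphi\Big).
\end{align*}
When $[h]\le1$, the integrands of $b_1^h$, $b_2^h$ and $b^h-b_1^h-b_2^h$ are bounded by $C[h]^j\phi^\sharp\varphi^\sharp$, with $j=1,2,3$ respectively.

The tensor $\partial_iU_z\partial_jU_z-c_n\partial_i\partial_j(U_z^2)$ is a multiple of $\delta_{ij}$. Hence $b_1^h(U_z,U_z)=0$ for all $z$, and by differentiation
\begin{equation}\label{b1}
b_1^h(U_z,Z_{z,i})=0 .
\end{equation}
This holds if $h$ has compact support, and also if $h=H$ is a polynomial of degree less than $\frac{n-2}2$, since then $[H]\la y\ra^{1-n}\in L^2(\R^n)$. For such an $H$, let
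$$J(z,\phi)=b_2^H(U_z,U_z)+2b_1^H(U_z,\phi)+\int\left(|\nabla\phi|^2-pU_z^{p-1}\phi^2\right).$$
By \eqref{b1}, $J(z,\cdot)$ has critical points in $\dot H^1$. They differ by elements of $\ker\mathcal L_z$ and have the same critical value, which we call $F_H(z)$. Any such critical point $\phi_z$ belongs to a family of critical points depending smoothly on $z$. Therefore
\begin{equation}\label{dF}
\tfrac12\partial_iF_H(z)=b_2^H(U_z,Z_{z,i})+b_1^H(\phi_z,Z_{z,i})-\tfrac{p(p-1)}2\int U_z^{p-2}Z_{z,i}\phi_z^2 .
\end{equation}

\begin{lem}\label{LemExp}
Let $R=R_\alpha\to+\infty$, $\delta=\delta_\alpha\to0$ and $z_\alpha\to z$, with $R^{2-n}=O(\delta^2)$. Let $H$ be a trace-free polynomial tensor of degree less than $\frac{n-2}2$. Let the trace-free tensors $h_\alpha$ and the functions $V_\alpha$ satisfy
\begin{equation}\label{HypExp}
\begin{gathered}
\sup_{B_{2R}}\left([h_\alpha]+\la y\ra^2|V_\alpha|\right)\to0,\qquad N_R(h_\alpha-\delta H)=o(\delta),\\
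\int_{B_{2R}}\la y\ra^2V_\alpha^2U^2=o(\delta^2).
\end{gathered}
\end{equation}
Let $\hat u_\alpha=U_{z_\alpha}+\phi_\alpha$ with $\|\phi_\alpha\|_R=O(\delta)$. Assume that, in $B_{2R}$,
$$E_\alpha:=L_{e^{h_\alpha}}\hat u_\alpha-V_\alpha\hat u_\alpha-(\hat u_\alpha^+)^p=\sum_jc_{j,\alpha}\chi_RU_{z_\alpha}^{p-1}Z_{z_\alpha,j}$$
for some real numbers $c_{j,\alpha}$. Then, for $0\le i\le n$ and $Z=Z_{z_\alpha,i}$,
\begin{equation}\label{Exp}
\int E_\alpha\chi_RZ=\frac{\delta^2}2\partial_iF_H(z)-\int\chi_RV_\alpha U_{z_\alpha}Z+\mathcal B_\alpha+o(\delta^2),
\end{equation}
where $\mathcal B_\alpha=\int\phi_\alpha\left(\Delta(\chi_RZ)-\chi_R\Delta Z\right)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemExp}]
We may argue along subsequences. We drop the index $\alpha$ from $h$, $V$ and $\phi$, and write
\begin{equation}\label{Esplit}
E_\alpha=\mathcal L_{z_\alpha}\phi+(L_{e^h}-\Delta-V)(U_{z_\alpha}+\phi)-\mathcal R(\phi),
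\end{equation}
where $\mathcal R(\phi)=((U_{z_\alpha}+\phi)^+)^p-U_{z_\alpha}^p-pU_{z_\alpha}^{p-1}\phi$. The functions $\phi/\delta$ converge, weakly in $H^1_{loc}$ and a.e., to some $\bar\phi\in\dot H^1$. Testing \eqref{Esplit} against functions with compact support shows that $c_{j,\alpha}=O(\delta)$, and that $\mathcal L_z\bar\phi+b_1^H(U_z,\cdot)$ is a linear combination of the $U_z^{p-1}Z_{z,j}$'s. By \eqref{b1} this combination vanishes. Thus $\bar\phi$ is a critical point of $J(z,\cdot)$.

We now test \eqref{Esplit} against $\chi_RZ$, noting that $(\chi_RZ)^\sharp+U_{z_\alpha}^\sharp\le C\la y\ra^{1-n}$. The first term gives $\mathcal B_\alpha$. By \eqref{b1} applied to $\chi_Rh$,
$$b_1^h(U_{z_\alpha},\chi_RZ)=O\left(R^{2-n}\sup[h]\right)=o(\delta^2).$$
Since $\sup[h]\to0$ and $N_R(h-\delta H)=o(\delta)$, it follows that
\begin{align*}
b^h(U_{z_\alpha},\chi_RZ)&=\delta^2b_2^H(U_z,Z_{z,i})+o(\delta^2),\\
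b^h(\phi,\chi_RZ)&=\delta^2b_1^H(\bar\phi,Z_{z,i})+o(\delta^2).
\end{align*}
By the Cauchy-Schwarz inequality and \eqref{HypExp}, $\int V\phi\chi_RZ=o(\delta^2)$. Finally, $|\mathcal R(\phi)Z|\le C\la y\ra^{-4}\phi^2$, up to an additional term $CU|\phi|^{7/3}$ when $n=5$, whose integral is $O(\delta^{7/3})$. As $\phi/\delta$ converges in $L^2_{loc}$ and $\la y\ra^{-1}\phi/\delta$ is bounded in $L^2$,
$$\int\mathcal R(\phi)\chi_RZ=\delta^2\,\tfrac{p(p-1)}2\int U_z^{p-2}Z_{z,i}\bar\phi^2+o(\delta^2).$$
Together with \eqref{dF}, these estimates give \eqref{Exp}.
\end{proof}

\section{Sign of the reduced energy}\label{SecSign}

Let $\mathcal V_d$ be the space of trace-free symmetric polynomial tensors $H$ with $H(y)y=0$ whose homogeneous components have degrees in $[2,d]$. In particular $\mathcal V_1=\{0\}$. The critical dimensions come from the following proposition.

\begin{prop}\label{PropSign}
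\emph{(a)} Assume $n\le29$ and $1\le d\le n/4$, or $n\ge7$ and $d=2$. Then $\partial_\varepsilon F_H(\bar z)<0$ for all $H\in\mathcal V_d\setminus\{0\}$.

\emph{(b)} Assume $n\le17$ and $1\le d\le n/4$, or $n\ge7$ and $d=2$. Then $\int P(|y|^2)UZ_0\,dy>0$ for all nonzero polynomials $P$ of degree at most $d-1$ which are nonnegative in $[0,\infty)$.

\emph{(c)} If $n\ge30$, there is $H\in\mathcal V_6$ such that $\bar z$ is a nondegenerate critical point of $F_H$.
\end{prop}

We use the variable $t=\log|y|$, for which $|y|^{\frac{n-2}2}U$ is a multiple of $(\cosh t)^{-\frac{n-2}2}$ and $Z_0=\frac{n-2}2U\tanh t$. Let $E(s_1,\dots,s_j)$ be the span of the functions $e^{s_it}$, and let
$$\Lambda_n(\psi)=\int_\R\psi^2\tanh t\,(\cosh t)^{2-n}dt,\qquad \mathcal P(\psi)=\Lambda_n(\psi')+2n\Lambda_n(\psi).$$

\begin{lem}\label{Lem1D}
Assume that the exponents below lie in $(0,\frac{n-2}2)$. The form $\Lambda_n$ is positive definite on $E(s)$, on $E(s,s+2)$ if $n<4s^2+8s+6$, and on $E(3,5,7)$ if $n<36$. On $E(2,4,6)$, the form $\mathcal P$ is positive definite if $n\le29$, and it is nondegenerate and indefinite if $n\ge30$.
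\end{lem}

\begin{proof}[Proof of Lemma \ref{Lem1D}]
Let $I_j=\int e^{jt}(\cosh t)^{2-n}dt$. Then
$$\Lambda_n(e^{st},e^{s't})=\frac{s+s'}{n-2}I_{s+s'},\qquad \frac{I_{j+2}}{I_j}=\frac{n-2+j}{n-4-j}.$$
The determinant of $\Lambda_n$ on $E(s,s+2)$ thus has the sign of
\begin{multline*}
s(s+2)(n+2s)(n-4-2s)-(s+1)^2(n-2+2s)(n-6-2s)\\
=(n-2)(4s^2+8s+6-n).
\end{multline*}
After multiplication of its rows by positive numbers, the matrix of $\Lambda_n$ on $E(3,5,7)$ is
$$\begin{pmatrix}3(n-10)(n-12)&4(n+4)(n-12)&5(n+4)(n+6)\\4(n-12)(n-14)&5(n+6)(n-14)&6(n+6)(n+8)\\5(n-14)(n-16)&6(n+8)(n-16)&7(n+8)(n+10)\end{pmatrix}.$$
Its determinant is $480(n-2)^2(n-3)(36-n)$. In the same way, the matrix of $\mathcal P$ on $E(2,4,6)$, whose entries are $(ss'+2n)\Lambda_n(e^{st},e^{s't})$, becomes
$$\begin{pmatrix}2(n-8)(n-10)&3(n+4)(n-10)&4(n+4)(n+6)\\3(n-10)(n-12)&4(n+8)(n-12)&5(n+6)(n+12)\\4(n-12)(n-14)&5(n+12)(n-14)&6(n+8)(n+18)\end{pmatrix}.$$
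Its determinant is
$$-768(n-2)\big(n(n-8)(n-29)+14n-432\big),$$
which is positive for $15\le n\le29$ and negative for $n\ge30$. The diagonal entries of $\mathcal P$ are positive, and $\mathcal P$ is positive definite on $E(2,4)$ when $n<38$, because $\Lambda_n$ is. Sylvester's criterion ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropSign}, part \emph{(b)}]
Write $P(s)=P_1(s)^2+sP_2(s)^2$, both terms having degree at most $d-1\le3$. The integral is a positive multiple of
$$\Lambda_n\left(e^tP_1(e^{2t})\right)+\Lambda_n\left(e^{2t}P_2(e^{2t})\right).$$
By Lemma \ref{Lem1D}, $\Lambda_n$ is positive on $E(1,3)$ for $n<18$ and on $E(2,4)$ for $n<38$. If $d\le2$, only $E(1)$ and $E(2)$ occur.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropSign}, part \emph{(a)}]
Let $m=n-1$. On each sphere centered at $0$, $H$ is a tangential trace-free tensor. We expand $H(e^t\,\cdot)=\sum_e\psi_e(t)e$ in an $L^2$-orthonormal basis of trace-free symmetric tensors on $S^m$. We choose the basis elements even or odd, and of the following three standard types (see \cite{Besse}):
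\begin{itemize}
\item divergence-free eigentensors of $\nabla^*\nabla$;
\item symmetrized derivatives of coclosed eigenforms of degree one;
\item trace-free Hessians of spherical harmonics $Y$ of degree $\ell\ge2$, with eigenvalue $\lambda=\ell(\ell+n-2)$.
\end{itemize}
On trace-free tensors, $\nabla^*\nabla+2m$ is the Lichnerowicz Laplacian, which commutes with the divergence and with its adjoint. It follows that this basis diagonalizes the form $\int_{S^m}(|\nabla e|^2+2|e|^2-2|\dv e|^2)$, with eigenvalues
$$\kappa_e>0,\qquad\kappa_e=0,\qquad\kappa_e=-\tfrac{m-2}m\lambda$$
for the three types. Also $\dv\dv e=0$ for the first two types. For the third type, $\dv\dv e$ is a multiple of $Y$ with squared norm $\frac{m-1}m\lambda(\lambda-m)$.

Each $\psi_e$ is a combination of functions $e^{st}$, $2\le s\le d\le7$, with exponents of the same parity. Two further restrictions hold. First, the quadratic part $H^{(2)}$ of $H$ is divergence-free and harmonic. Indeed, $\dv H^{(2)}=Ay$, the divergence of the identity $H^{(2)}y=0$ shows that $A$ is antisymmetric, and its Laplacian shows that $2A=\Delta H^{(2)}$ is symmetric. Hence the exponent $2$ occurs only when $e$ is of the first type and $\kappa_e=2n$. Second, $\partial_i\partial_jH_{ij}$ is a polynomial, so that only the exponents $\ell+2$ and $\ell+4$ occur for the third type.

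Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\R,(\cosh t)^{2-n}dt)$, and let $\partial=d/dt$. Set
$$T=\tanh t,\quad\mathsf S=1-T^2,\quad\mathcal N=\partial^*\partial=-\partial^2+(n-2)T\partial,\quad\mathcal T=\mathcal N+\lambda-n\mathsf S.$$
Then $\mathcal L_{\bar z}(U\psi Y)=|y|^{-2}UY\,\mathcal T\psi$. Since $H\nabla U=0$,
$$b_2^H(U,U)=-\frac{c_n}4\int\left(|\partial H|^2-2|\dv H|^2\right)U^2,\qquad b_1^H(U,\phi)=c_n\int(\partial_i\partial_jH_{ij})U\phi .$$
On the unit sphere, $|\partial H|^2=|\partial_tH|^2+|\nabla^{S^m}H|^2+2|H|^2$. Using $4c_n=\frac{m-1}m$ and scaling, we obtain, for some $\gamma_n>0$,
\begin{equation}\label{FB}
F_H(\varepsilon,0)=-\gamma_n\sum_e\mathsf B_e\big(\psi_e(\cdot+\log\varepsilon)\big).
\end{equation}
Here $\mathsf B_e(\psi)=\|\psi'\|^2+\kappa_e\|\psi\|^2$ for the first two types, while for the third type
$$\mathsf B_e(\psi)=\|\psi'\|^2-\tfrac{m-2}m\lambda\|\psi\|^2+\tfrac{(m-1)^2}{m^2}\lambda(\lambda-m)\la\mathcal T^{-1}\psi,\psi\ra .$$
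It suffices to prove that the polar form satisfies $\mathsf B_e(\psi_e,\psi_e')>0$ when $\psi_e\ne0$.

For the first two types, an integration by parts gives
\begin{equation}\label{Local}
2\mathsf B_e(\psi,\psi')=(n-2)\left(\Lambda_n(\psi')+\kappa_e\Lambda_n(\psi)\right).
\end{equation}
If the exponent $2$ occurs, this is $(n-2)\mathcal P(\psi)$. Otherwise the exponents belong to $\{4,6\}$ or to $\{3,5,7\}$. In both cases Lemma \ref{Lem1D} gives the positivity. This also settles the case $d=2$ in all dimensions $n\geq7$.

For the third type we use a Darboux factorization. Let
$$a=\partial+T,\quad\mathcal A=\partial a,\quad\mathsf b=m\partial^2-\lambda,\quad\tilde{\mathcal T}=\partial\partial^*+\lambda=\mathcal N+\lambda+(n-2)\mathsf S .$$
One has $a^*a=\mathcal T-\lambda+m$ and $aa^*=\mathcal N+m$. In particular $\mathcal T\ge\lambda-m>0$, and
$$\mathcal A\mathcal T=\tilde{\mathcal T}\mathcal A,\qquad\mathcal A^*\mathcal A=(\mathcal T-\lambda)(\mathcal T-\lambda+m).$$
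Hence $\lambda(\lambda-m)\mathcal T^{-1}=\mathcal A^*\tilde{\mathcal T}^{-1}\mathcal A-\mathcal T+2\lambda-m$. Direct computations give
$$(m-1)\mathcal A=\tilde{\mathcal T}+\mathsf b,\qquad\mathsf b+\mathsf b^*=-2m\mathcal N-2\lambda+m(m-1)^2-m^2(m-1)\mathsf S .$$
Therefore
$$(m-1)^2\lambda(\lambda-m)\mathcal T^{-1}=\mathsf b^*\tilde{\mathcal T}^{-1}\mathsf b-m^2\mathcal N+m(m-2)\lambda,$$
that is, $m^2\mathsf B_e(\psi)=\la\tilde{\mathcal T}^{-1}\mathsf b\psi,\mathsf b\psi\ra$.

The function $\mathsf b\psi_e$ has the same exponents as $\psi_e$, since $ms^2>\lambda$ for $s>\ell$. Moreover
$$\tilde{\mathcal T}(2e^{jt}\cosh t)=\big(\lambda+(j+1)(n-3-j)\big)e^{(j+1)t}+\big(\lambda-(j-1)(j+n-3)\big)e^{(j-1)t}.$$
The first coefficient is positive for $j\le d-1$, and the second one vanishes for $j=\ell+1$. Thus $\zeta=\tilde{\mathcal T}^{-1}\mathsf b\psi_e$ has the form $\beta\cosh t$, where $\beta\in E(\ell+1,\ell+3)$ is nonzero and has exponents at most $d-1$. Let
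$$f=(\cosh t)^{1-\frac n2}\zeta=(\cosh t)^{2-\frac n2}\beta .$$
In terms of $f$, the operator $\tilde{\mathcal T}$ becomes $-\partial^2+\mathsf V$ with $\mathsf V=\lambda+\frac{(n-2)^2}4-\frac{(n-2)(n-4)}4\mathsf S$. Integrating by parts, we get
\begin{align*}
\frac{2m^2}{n-2}\mathsf B_e(\psi_e,\psi_e')&=\frac2{n-2}\la\zeta,(\tilde{\mathcal T}\zeta)'\ra=\int_\R T\left(f'^2+\left(\mathsf V+\tfrac{n-2}2\mathsf S\right)f^2\right)dt\\
&=\Lambda_{n-2}(\beta')+(\lambda+n-3)\Lambda_{n-2}(\beta)+(n-3)\Lambda_n(\beta).
\end{align*}
Since $\ell+1\ge3$ and $n\le29$, the three terms are positive by Lemma \ref{Lem1D}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropSign}, part \emph{(c)}]
Let $(e_i)$ be the canonical basis of $\R^n$, with indices modulo $n$, and let $X_{ij}=y_ie_j-y_je_i$. Define
$$H_0=\sum_i\left(X_{i,i+1}\otimes X_{i,i+1}-X_{i,i+2}\otimes X_{i,i+2}\right)\in\mathcal V_2\setminus\{0\}.$$
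For $\psi\in E(2,4,6)$, let $H=\psi(\log|y|)|y|^{-2}H_0\in\mathcal V_6$. This tensor is equivariant under sign changes and cyclic permutations of the coordinates. Hence $\nabla_\xi F_H(\varepsilon,0)=0$ for all $\varepsilon$, and $D^2_\xi F_H(\bar z)=\frac1n\mathcal Q(\psi)\,\mathrm{Id}$ for some quadratic form $\mathcal Q$. By \eqref{FB} and \eqref{Local}, $\bar z$ is a nondegenerate critical point of $F_H$ if and only if
\begin{equation}\label{Cone}
\mathcal P(\psi)=0,\qquad\mathcal P(\psi,\psi')\ne0,\qquad\mathcal Q(\psi)\ne0.
\end{equation}

Since $\dv H=0$, $\operatorname{tr}H=0$ and $Hy=0$, the linear form $b_1^H(U_{(1,\xi)},\cdot)$ has norm $O(|\xi|^2)$. So $F_H(1,\xi)=b_2^H(U_{(1,\xi)},U_{(1,\xi)})+O(|\xi|^4)$, and
$$\mathcal Q(\psi)=(n-2)^2\int\frac{|H|^2U^2}{(1+|y|^2)^2}+\frac{c_n}4\int|\partial H|^2\Delta(U^2).$$
For $\psi=e^{st}$, the mean of $|\partial H|^2$ over a sphere is $(s^2+2n)|y|^{-2}$ times that of $|H|^2$. Evaluating the Beta integrals, we find that $\mathcal Q(e^{st})$ is a positive multiple of
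$$2(2s+n-2)-(s-1)(s^2+2n).$$
Thus $\mathcal Q(e^{2t})=0\ne\mathcal Q(e^{4t})$, and $\mathcal Q$ is not proportional to $\mathcal P$. Neither is the form $\psi\mapsto\mathcal P(\psi,\psi')$, which equals $s\mathcal P(e^{st})$ at $e^{st}$. By Lemma \ref{Lem1D}, $\{\mathcal P=0\}$ is a nonempty nondegenerate conic in the real projective plane. Each of the two other forms vanishes at no more than four of its points, so \eqref{Cone} has solutions.
\end{proof}

\section{Blow-up theory and a priori bounds}\label{SecBounds}

We prove Theorem \ref{ThmBounds}. By elliptic theory it is enough to bound $u$ in $L^\infty$. Arguing by contradiction, let $(u_\alpha,v_\alpha)$ be positive solutions of \eqref{kg}, with phases $\omega_0\le|\omega_\alpha|<m_0$, such that $\max_Mu_\alpha\to+\infty$. We pass to subsequences freely.

We first recall the part of the analysis in \cite{T} which only uses the boundedness of $m_0^2-\omega_\alpha^2w_\alpha^2$. Let $i_g$ be the injectivity radius. A sequence $(x_\alpha,\rho_\alpha)$ in $M\times(0,i_g/7)$ is called admissible if
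\begin{gather*}
\nabla u_\alpha(x_\alpha)=0,\qquad d_g(x_\alpha,\cdot)^{\frac{n-2}2}u_\alpha\le C\ \text{ in }B_{x_\alpha}(7\rho_\alpha),\\
\rho_\alpha^{\frac{n-2}2}\sup_{B_{x_\alpha}(6\rho_\alpha)}u_\alpha\to+\infty .
\end{gather*}
We then define $\mu_\alpha$ by $u_\alpha(x_\alpha)=\mu_\alpha^{1-n/2}U(0)$. There holds $\mu_\alpha\to0$, and there are radii $r_\alpha\le\rho_\alpha$, with $r_\alpha/\mu_\alpha\to+\infty$, such that:
\begin{enumerate}
\item[(B1)] $\mu_\alpha^{(n-2)/2}u_\alpha(\exp_{x_\alpha}(\mu_\alpha\,\cdot))\to U$ in $C^1_{loc}(\R^n)$.
\item[(B2)] $u_\alpha+d_g(x_\alpha,\cdot)|\nabla u_\alpha|\le C\mu_\alpha^{(n-2)/2}d_g(x_\alpha,\cdot)^{2-n}$ in $B_{x_\alpha}(3r_\alpha)$.
\item[(B3)] If $r_\alpha\to0$, then $r_\alpha^{n-2}\mu_\alpha^{1-n/2}u_\alpha(\exp_{x_\alpha}(r_\alpha x))\to U(0)|x|^{2-n}+\mathcal H(x)$ in $C^1_{loc}(B_3\setminus\{0\})$, where $\mathcal H$ is harmonic in $B_3$. If moreover $\mathcal H(0)\le0$, then $r_\alpha=\rho_\alpha$.
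\item[(B4)] It is impossible that $r_\alpha\to0$ and $\mathcal H(0)\le0$ for all admissible sequences.
\end{enumerate}
Statements (B1) and (B2) are Lemma 6.1 and Proposition 6.1 in \cite{T}, quoted there from \cite{H}. Statement (B3) is the part of the proof of \cite[Proposition 7.1]{T} which does not use the Pohozaev identity. Statement (B4) is proved in \cite[Section 8]{T}, where the hypothesis on $m_0$ enters only through the conclusion of that proposition; see also \cite[Section 9]{T}. Theorem \ref{ThmBounds} therefore follows from the next result.

\begin{prop}\label{PropKey}
Under the assumptions of Theorem \ref{ThmBounds}, $r_\alpha\to0$ and $\mathcal H(0)\le0$ for every admissible sequence.
\end{prop}

\begin{proof}[Proof of Proposition \ref{PropKey}]
In case (iv) we may assume that $n\ge18$. We set $\sigma=n/2$ in cases (i)--(iii), and $\sigma=4$ in case (iv). Let $d=\lfloor\sigma/2\rfloor$, and fix $\tau$ such that
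$$\sigma<\tau<\min(2d+2,n-2).$$
We write $\mu=\mu_\alpha$, $s=\min(r_\alpha,\mu^{1/10})$ and $R=s/\mu$. Then $s\to0$ and $R\to+\infty$.

\smallskip\noindent\emph{Step 1: choice of coordinates.}
Take conformal normal coordinates of high order at $x_\alpha$ (Lee and Parker \cite{LP}), and divide the resulting metric by the $n$-th root of its determinant. This gives functions $\Theta_\alpha>0$, with $\Theta_\alpha(x_\alpha)=1$, such that $\Theta_\alpha^{p-1}g=e^{\tilde h_\alpha}$ in these coordinates. Here $\tilde h_\alpha$ is trace-free, its Taylor polynomial of degree $d$ belongs to $\mathcal V_d$, and its quadratic part is $-\frac13\mathrm{Weyl}_{iajb}(x_\alpha)x_ax_b$. In case (iii) we use conformally flat coordinates instead, so that $\tilde h_\alpha=0$. All these data are bounded in every $C^j$, and the coordinates agree with $g$-normal coordinates to first order. Let
\begin{gather*}
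\hat u_\alpha(y)=\mu^{\frac{n-2}2}(u_\alpha/\Theta_\alpha)(\mu y),\qquad h_\alpha(y)=\tilde h_\alpha(\mu y),\\
V_\alpha'(y)=\mu^2(\Theta_\alpha^{1-p}k)(\mu y),\qquad V_\alpha''(y)=\mu^2\omega_\alpha^2(\Theta_\alpha^{1-p}w_\alpha^2)(\mu y).
\end{gather*}
Both potentials are nonnegative, and we set $V_\alpha=V_\alpha'+V_\alpha''$. By \eqref{kgw} and conformal covariance,
$$L_{e^{h_\alpha}}\hat u_\alpha-V_\alpha\hat u_\alpha=\hat u_\alpha^p\quad\text{in }B_{2R}.$$
By (B1) and (B2), $\hat u_\alpha\to U$ in $C^1_{loc}$ and $\hat u_\alpha^\sharp\le C\la y\ra^{1-n}$ in $B_{2R}$. Let $H_\alpha\in\mathcal V_d$ be the Taylor polynomial of $h_\alpha$. Fix a norm $|\cdot|$ on $\mathcal V_d$, and define $\delta=\delta_\alpha\to0$ by
$$\delta^2=|H_\alpha|^2+\int_{B_{2R}}V_\alpha U^2+R^{2-n}.$$
We may assume that $H_\alpha/\delta\to H\in\mathcal V_d$.

\smallskip\noindent\emph{Step 2: a lower bound.} We claim that
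\begin{equation}\label{Lower}
\delta^2\ge c\mu^\sigma .
\end{equation}
Consider cases (i)--(iii). If $R\le\mu^{-1/2}$, then $R^{2-n}\ge\mu^{n/2}$. Otherwise, by (B2), $u_\alpha$ is bounded in the region corresponding to $\mu^{-1/2}\le|y|\le2\mu^{-1/2}$. There $V_\alpha''\ge c\mu^2$, by \eqref{G3} and since $|\omega_\alpha|\ge\omega_0$. Hence $\int V_\alpha U^2\ge c\mu^{n/2}$.

In case (iv), let $x_\alpha\to x_\infty$. If $k(x_\infty)>0$, then $\int V_\alpha U^2\ge c\mu^2$. If $k(x_\infty)=0$, the Weyl tensor is nonzero at $x_\infty$, and $|H_\alpha|\ge c\mu^2$. This proves \eqref{Lower}.

\smallskip\noindent\emph{Step 3: Lemma \ref{LemExp} applies.}
In $B_{2R}$ we have $[h_\alpha]+\la y\ra^2V_\alpha\le Cs^2$. In particular $\int\la y\ra^2V_\alpha^2U^2\le Cs^2\delta^2$. Also $[h_\alpha-H_\alpha]\le C(\mu\la y\ra)^{\tau/2}$. Since $\tau<n-2$, this gives $N_R(h_\alpha-H_\alpha)\le C\mu^{\tau/2}$, which is $o(\delta)$ by \eqref{Lower}. Thus \eqref{HypExp} holds.

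By the implicit function theorem, there are $z_\alpha\to\bar z$ such that $\phi_\alpha=\hat u_\alpha-U_{z_\alpha}$ satisfies $\int\chi_R\phi_\alpha U_{z_\alpha}^{p-1}Z_{z_\alpha,i}=0$ for all $i$. Consequently
$$\|\nabla(\chi_R\phi_\alpha)\|_{L^2}\le C\|\mathcal L_{z_\alpha}(\chi_R\phi_\alpha)\|_{\dot H^{-1}}.$$
We estimate the right-hand side by \eqref{Esplit}, where $E_\alpha=0$. The bound $\phi_\alpha^\sharp\le C\la y\ra^{1-n}$ shows that $\phi_\alpha\to0$ in $L^{2^\star}(B_{2R})$, and that the annulus $B_{2R}\setminus B_R$ contributes $O(R^{1-n/2})=O(\delta)$ to all the norms involved. With the Hardy and Sobolev inequalities we get $\|\phi_\alpha\|_R\le C\delta+o(\|\phi_\alpha\|_R)$. Hence $\|\phi_\alpha\|_R=O(\delta)$.

We apply \eqref{Exp} with $i=0$. Since $U_{z_\alpha}Z_{z_\alpha,0}=UZ_0+o(1)U^2$ uniformly, and since the integral of $V_\alpha U^2$ over $B_{2R}\setminus B_R$ is $O(s^2R^{2-n})$, we obtain
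\begin{equation}\label{Balance}
\mathcal B_\alpha=-\frac{\delta^2}2\partial_\varepsilon F_H(\bar z)+\int_{B_{2R}}V_\alpha UZ_0+o(\delta^2).
\end{equation}

\smallskip\noindent\emph{Step 4: signs.}
By Proposition \ref{PropSign}(a), or because $H=0$ in case (iii), the first term on the right of \eqref{Balance} is at least $c|H_\alpha|^2+o(\delta^2)$.

We have $Z_0\ge cU$ outside $B_2$. By \eqref{G1}, $\int_{B_2}V_\alpha''\le C\mu^{n-2}=o(\delta^2)$. Therefore
$$\int_{B_{2R}}V_\alpha''UZ_0\ge c\int_{B_{2R}}V_\alpha''U^2+o(\delta^2).$$

In cases (ii) and (iii), $V_\alpha'=0$. In cases (i) and (iv), Taylor's formula shows that the mean of $V_\alpha'$ over $\{|y|=r\}$ is $P_\alpha(r^2)+O(\mu^\tau r^{\tau-2})$ for $r\le 2R$, where $P_\alpha$ is a polynomial of degree at most $d-1$. The integral of the remainder against $U^2$ is $O(\mu^\tau)=o(\delta^2)$. As $V_\alpha'\ge0$ and $\int V_\alpha'U^2\le\delta^2$, the polynomials $P_\alpha/\delta^2$ are bounded. They converge to some $P$, which is nonnegative in $[0,\infty)$ because $\mu^\tau=o(\delta^2)$. By Proposition \ref{PropSign}(b),
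$$\int_{B_{2R}}V_\alpha'UZ_0=\delta^2\int P(|y|^2)UZ_0+o(\delta^2)\ge c\int_{B_{2R}}V_\alpha'U^2+o(\delta^2).$$
Summing up, we have proved that
\begin{equation}\label{Final}
\mathcal B_\alpha\ge c\left(\delta^2-R^{2-n}\right)+o(\delta^2).
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
The pointwise bound on $\phi_\alpha$ gives $|\mathcal B_\alpha|\le CR^{2-n}$. By \eqref{Lower} and \eqref{Final},
$$\mu^{n/2}\le C\delta^2\le CR^{2-n}.$$
Since $\frac9{10}(n-2)>\frac n2$, this excludes $s=\mu^{1/10}$ for large $\alpha$. Hence $s=r_\alpha$ and $r_\alpha\to0$.

By (B3), $R^{n-2}\phi_\alpha(R\,\cdot)\to\mathcal H$ uniformly in $B_2\setminus B_1$. Also $R^{n-2}Z_{z_\alpha,0}(Rx)$ converges there, with its derivatives, to $\frac{n-2}2U(0)|x|^{2-n}$. By Green's formula,
$$\int_{B_2\setminus B_1}\mathcal H\,\Delta\left(\chi|x|^{2-n}\right)dx=-(n-2)|S^{n-1}|\mathcal H(0).$$
Thus $R^{n-2}\mathcal B_\alpha$ converges to a negative multiple of $\mathcal H(0)$. By \eqref{Final} the limit is nonnegative, so $\mathcal H(0)\le0$.
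\end{proof}

\section{Blowing-up solutions in higher dimensions}\label{SecBlow}

\begin{proof}[Proof of Theorem \ref{ThmBlow}]
We treat two cases together: case A, where $n\ge18$ and we require \eqref{weak}, and case B, where $n\ge30$ and we require equality in \eqref{weak}.

\smallskip\noindent\emph{Step 1: the metric.}
Start from a metric of positive scalar curvature, and interpolate it with the Euclidean metric in normal coordinates on a small ball. The change is small in $C^1$ and the curvature stays bounded. So we get a metric $g_*$ which is Euclidean in some coordinate ball centered at $0$, and such that $L_{g_*}$ is coercive. Set
\begin{gather*}
x_\alpha=2^{-\alpha}e_1,\qquad\rho_\alpha=2^{-\alpha-5},\qquad a_\alpha=2^{-\alpha^2},\qquad\mu_\alpha=2^{-\alpha^3},\\
\chi^\alpha(x)=\chi\left(\frac{x-x_\alpha}{2\rho_\alpha}\right).
\end{gather*}
The $\chi^\alpha$'s have disjoint supports, and $a_\alpha,\rho_\alpha=\mu_\alpha^{o(1)}$. In case A, let $g_0=g_*$, $H=0$ and
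$$k_0=\sum_{\alpha\ge\alpha_0}a_\alpha\left(|x-x_\alpha|^2-\mu_\alpha^2\right)^2\left(1-\frac{|x-x_\alpha|^2}{16\rho_\alpha^2}\right)\chi^\alpha\ge0 .$$
In case B, let $k_0=0$ and let $H$ be given by Proposition \ref{PropSign}(c). Let $g_0=e^{\tilde h}$ in the coordinate ball and $g_0=g_*$ elsewhere, where
$$\tilde h=\sum_{\alpha\ge\alpha_0}a_\alpha\mu_\alpha^6H\left(\frac{x-x_\alpha}{\mu_\alpha}\right)\chi^\alpha .$$
Both series converge in $C^\infty$, and $L_{g_0}-k_0$ is coercive if $\alpha_0$ is large. There is a smooth $\Theta>0$ such that $(L_{g_0}-k_0)\Theta=m_0^2\Theta^p$. This follows from Aubin's theorem \cite{A} in case A, as $k_0>0$ somewhere, and from the solution of the Yamabe problem \cite{LP} in case B. The metric $g=\Theta^{p-1}g_0$ satisfies
$$c_nS_g=m_0^2+k_0\Theta^{1-p},$$
as required. It does not depend on $m_1$, $q$ or $\omega$, which we now fix.

For a function $0\le W\le1$, let $P_W=L_{g_0}-k_0-\omega^2\Theta^{p-1}W$. This operator is conformal to $\Delta_g+m_0^2-\omega^2W$, so it is coercive, uniformly in $W$. We look for $\tilde u=\Theta u$ such that
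\begin{equation}\label{Goal}
P_W\tilde u=(\tilde u^+)^p,\qquad W=\left(1-q\Phi(\tilde u/\Theta)\right)^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the equation with a frozen gauge.}
We drop the index $\alpha$ from $a$, $\mu$ and $\rho$. Set $R=\rho/\mu$, $\vartheta=1/(4R)$, and
$$\delta^2=a\mu^6\vartheta^2=\mu^{8+o(1)}\ \text{ in case A},\qquad\delta^2=a^2\mu^{12}=\mu^{12+o(1)}\ \text{ in case B}.$$
By \eqref{sigma}, in both cases,
\begin{equation}\label{Small}
\mu^{\sigma_n}+R^{2-n}=o(\mu^{1/4}\delta^2).
\end{equation}
Consider the closed convex set
$$\mathcal K_\alpha=\Big\{W\in L^{n/2}(M):\ 0\le W\le1,\ \ \mu^2\int_{B_{2R}}W(x_\alpha+\mu y)U^2dy\le\mu^{1/4}\delta^2\Big\}.$$
In the variable $y=(x-x_\alpha)/\mu\in B_{2R}$, the operator $\mu^2P_W$ becomes $L_{e^{h_\alpha}}-V_\alpha'-V_\alpha''$. Here $h_\alpha=\delta H$ and $V_\alpha''=\mu^2\omega^2\Theta^{p-1}W$. Moreover $V_\alpha'=0$ in case B, and
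$$V_\alpha'=a\mu^6(|y|^2-1)^2(1-\vartheta^2|y|^2)$$
in case A. For $W\in\mathcal K_\alpha$ we have $\int V_\alpha''U^2=o(\delta^2)$. In case A we also have $\int\la y\ra^2(V_\alpha')^2U^2=O(\mu^{12})=o(\delta^2)$. Hence \eqref{HypExp} holds with $V_\alpha=V_\alpha'+V_\alpha''$.

Let $z$ range over a fixed compact set. Define functions on $M$, supported in $\{|x-x_\alpha|\le2\rho\}$, by
$$\bar U_z(x)=\mu^{1-\frac n2}(\chi_RU_z)(y),\qquad Y_j(x)=\mu^{-1-\frac n2}(\chi_RU_z^{p-1}Z_{z,j})(y).$$
By \eqref{HypExp} and \eqref{Small}, $\|P_W\bar U_z-\bar U_z^p\|_{H^{-1}}\le C\delta$.

For large $\alpha$, the operator $P_W-p\bar U_z^{p-1}$ has a uniformly bounded inverse as a map from $\{\phi\in H^1:\int\phi Y_j=0\text{ for all }j\}$ to $H^{-1}/\operatorname{span}(Y_j)$. Indeed, it is Fredholm of index zero. Suppose that it maps a sequence $\phi_\alpha$ of norm one to $\sum c_{j,\alpha}Y_j+o(1)$. Testing against $\partial_j\bar U_z$ gives $c_{j,\alpha}\to0$. After rescaling, the weak limit of the $\phi_\alpha$'s lies in $\ker\mathcal L_z$ and is orthogonal to it, so it is zero. Then $\int\bar U_z^{p-1}\phi_\alpha^2\to0$, which contradicts the uniform coercivity of $P_W$.

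The contraction principle now gives a function $\phi=\phi_\alpha(z,W)$, continuous in $(z,W)$, such that $\|\phi\|_{H^1}\le C\delta$ and such that $\tilde u=\bar U_z+\phi$ solves
$$P_W\tilde u-(\tilde u^+)^p=\sum_jc_jY_j .$$
Let $\mathsf E_i(z,W)=\int\big(\sum_jc_jY_j\big)\partial_i\bar U_z$. For large $\alpha$, $\mathsf E=0$ if and only if all the $c_j$'s vanish. We apply Lemma \ref{LemExp} along arbitrary sequences $(z_\alpha,W_\alpha)$. The term $\mathcal B_\alpha$ is $O(R^{1-n/2}\delta)=o(\delta^2)$, and the contribution of $V_\alpha''$ is $o(\delta^2)$. Thus, uniformly in $z$ and in $W\in\mathcal K_\alpha$,
\begin{equation}\label{Reduced}
\mathsf E=\begin{cases}-\frac12a\mu^6\left(\nabla G_0-\vartheta^2\nabla G_1+o(\vartheta^2)\right)&\text{in case A},\\[2pt]
\frac12\delta^2\left(\nabla F_H+o(1)\right)&\text{in case B},\end{cases}
\end{equation}
where $G_j(z)=\int_{\R^n}|y|^{2j}(|y|^2-1)^2U_z^2dy$. In case A, the error due to the cutoff is $O(a\mu^6R^{8-n})=o(\delta^2)$.

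\smallskip\noindent\emph{Step 3: the parameters.}
We find a compact convex set $D_\alpha$, and a field $X$ obtained from $\mathsf E$ by an invertible linear map, which points strictly inward on $\partial D_\alpha$ for all $W\in\mathcal K_\alpha$. In case B, by \eqref{Reduced}, we take for $D_\alpha$ a small fixed ball centered at $\bar z$, and $X=-(D^2F_H(\bar z))^{-1}\mathsf E$.

In case A we take $X=-\mathsf E$. Let $J_j=\int|y|^{2j}U^2$, and set
$$\varrho=\frac{J_1}{J_0}\varepsilon^2,\qquad\gamma=\frac{J_0J_2}{J_1^2}=\frac{(n+2)(n-6)}{n(n-8)}.$$
Then $\gamma=\frac43$ if $n=18$, and $\gamma<\frac43$ if $n\ge19$. The functions $G_j$ are radial in $\xi$, and
\begin{align*}
\partial_\varepsilon G_0(\varepsilon,0)&=2J_0\varepsilon\left(1-4\varrho+3\gamma\varrho^2\right),\\
D_\xi^2G_0(\varepsilon,0)&=\tfrac4nJ_0\varepsilon^2\left((n+2)\varrho-n\right)\mathrm{Id}.
\end{align*}
Let $D_\alpha=\{\frac14\le\varrho\le\frac12,\ |\xi|\le\vartheta^{3/2}\}$. We check the three faces.
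\begin{itemize}
\item On $|\xi|=\vartheta^{3/2}$ we have $\xi\cdot\nabla_\xi G_0\le-c\vartheta^3$, while the other terms in the bracket of \eqref{Reduced} contribute $O(\vartheta^{7/2})$.
\item On $\varrho=\frac14$ we have $\partial_\varepsilon G_0\ge c>0$.
\item On $\varrho=\frac12$ we have $\partial_\varepsilon G_0\le-c<0$ if $n\ge19$. If $n=18$, then $\partial_\varepsilon G_0=O(\vartheta^3)$ there. But $\partial_\varepsilon G_1(\varepsilon,0)$ is a positive multiple of $\Lambda_{18}(\varepsilon^2e^{4t}-e^{2t})$, which is positive by Lemma \ref{Lem1D}. Hence $\partial_\varepsilon G_0-\vartheta^2\partial_\varepsilon G_1\le-c\vartheta^2$.
\end{itemize}
So $X$ points strictly inward on each face.

\smallskip\noindent\emph{Step 4: the gauge.}
For $(z,W)\in D_\alpha\times\mathcal K_\alpha$, let $w=1-q\Phi(\tilde u/\Theta)$. We claim that $w^2\in\mathcal K_\alpha$ when $\alpha$ is large. Let $s=\mu^{\frac{n-2}{2(n-3)}}$, so that
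$$s^{n-2}=\mu^{n-2}s^{4-n}=\mu^{\sigma_n},\qquad s^2\le\mu,\qquad s=o(\rho).$$
In the ball $|x-x_\alpha|\le s$, the function $\mu^{1-n/2}U(y)$ is comparable to $\bar U_z=\tilde u-\phi$. We use \eqref{G1} and the Sobolev inequality in this ball, and the bound $w\le1$ outside it. This gives
$$\mu^2\int_{B_{2R}}w^2U^2dy\le C\left(s^{n-2}+s^2\|\phi\|_{H^1}^2+\mu^{n-2}s^{4-n}\right)\le C\left(\mu^{\sigma_n}+\mu\delta^2\right).$$
The claim follows from \eqref{Small}.

Let $\Pi$ be the nearest point projection onto $D_\alpha$. The map
$$(z,W)\mapsto\left(\Pi(z+X(z,W)),\,w^2\right)$$
sends $D_\alpha\times\mathcal K_\alpha$ continuously into itself. Its image is relatively compact, because $w$ stays bounded in $H^1\cap L^\infty$. By Schauder's theorem it has a fixed point. At this point $X$ belongs to the outer normal cone of $D_\alpha$, so $X=0$ by Step 3. Thus $\tilde u$ solves \eqref{Goal}.

By coercivity, $\tilde u\ge0$. By Trudinger's regularity theorem \cite{Tr}, elliptic theory and the maximum principle, $u_\alpha=\tilde u/\Theta$ and $v_\alpha=\Phi(u_\alpha)$ are smooth, positive, and solve \eqref{kg}. Since $\tilde u-\bar U_z\to0$ in $H^1$, these solutions are bounded in $H^1$ and $\max_Mu_\alpha\to+\infty$.
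\end{proof}

\section{Mountain-pass solutions at the threshold}\label{SecExist}

Following \cite[Section 4]{T}, a mountain-pass solution is a pair $(u,\Phi(u))$, where $u$ is obtained by the mountain-pass lemma from the functional
$$I(u)=I_0(u)-\frac{\omega^2}2\int_M(1-q\Phi(u))u^2dv_g,$$
with $I_0(u)=\frac12\int_M(|\nabla u|^2+m_0^2u^2)dv_g-\frac1{2^\star}\int_M(u^+)^{2^\star}dv_g$. Let $K_n$ be the sharp Euclidean Sobolev constant. By \cite[Lemma 4.1]{T}, a smooth positive mountain-pass solution exists as soon as some nonzero $\bar u\ge0$ satisfies
\begin{equation}\label{Level}
\max_{t\ge0}I(t\bar u)<\frac1{nK_n^n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmExist}]
If $k>0$ somewhere, the result is in \cite{T}. If $k\equiv0$, let $\bar u$ be a minimizer for the Yamabe problem. Then $\max_tI_0(t\bar u)\le1/(nK_n^n)$, and $I(t\bar u)<I_0(t\bar u)$ for $t>0$ by \eqref{G2}. The maximum of $I(t\bar u)$ is attained at some $t>0$, so \eqref{Level} holds.

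It remains to treat the case $n\le8$ and $\max_Mk=k(x_0)=0$. Then $k=O(d_g(x_0,\cdot)^2)$. Since $5\le n\le8$, we can fix $\tau$ with $\sigma_n<\tau<\min(4,n-2)$. We use conformal normal coordinates at $x_0$ for a metric $\Theta^{p-1}g$, whose scalar curvature is $O(|x|^2)$. Let $\bar u=\Theta\chi_\rho U_{(\varepsilon,0)}$, where $\rho$ is small and fixed. By conformal covariance, as $\varepsilon\to0$,
$$\max_{t\ge0}I_0(t\bar u)\le\frac1{nK_n^n}+O(\varepsilon^\tau),\qquad\max_{0\le t\le1/2}I_0(t\bar u)\le\frac1{nK_n^n}-c .$$
Let $s=\varepsilon^{\frac{n-2}{2(n-3)}}$. For $t\ge\frac12$ we have $t\bar u\ge c/s$ in the annulus $s\le|x|\le2s$. By \eqref{G2},
$$I(t\bar u)\le I_0(t\bar u)-c\,\omega^2s^{n-2}=I_0(t\bar u)-c\,\omega^2\varepsilon^{\sigma_n}.$$
Since $\sigma_n<\tau$, \eqref{Level} holds for small $\varepsilon$.
\end{proof}

\end{document}
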